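# Inradius collapse: RCD limits, one-sided curvature bounds, and the sharp threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All manifolds $M$ are smooth, connected and metrically complete, with $\dim M\ge2$ and $\partial M\neq\emptyset$. We use the following notation.

- $d$ is the length metric of $M$, and $\mathbb B(p,s)$ is a closed $d$-ball.
- $d_\partial$ is the length metric of $\partial M$. It is infinite between different components.
- $\rho=d(\cdot,\partial M)$ and $\operatorname{inrad}M=\sup\rho$.
- $\nu$ is the inward unit normal and $\mathrm{II}(V,W)=\langle\nabla_VW,\nu\rangle$, so convexity means $\mathrm{II}\ge0$.

### Known results

Yamaguchi and Zhang [YZ1] considered $n$-manifolds with $\sec\ge\kappa$ and $|\mathrm{II}|\le\lambda$. They proved that if $\operatorname{inrad}M_i\to0$, then the limit $N$ is an Alexandrov space. More precisely, $N=X/f$, where $X$ is the limit of the boundaries and $f$ is an isometric involution. They also proved that if the inradius is below an ineffective constant $\epsilon(n,\kappa,\lambda)$ and $\partial M$ is disconnected, then $M$ is a product. They posed the problem of assuming only a lower bound on $\mathrm{II}$ [YZ1, §7].

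The strongest related results that I know are these.

1. The results of [YZ1] hold when $\sec_M\ge\kappa$, $\mathrm{II}\ge-\lambda$ and $\sec_{\partial M}\ge k$ [YZ2, §1].
2. Huang and Yamaguchi [HY] proved $N=X/f$ under lower bounds on $\mathrm{Ric}_M$, $\mathrm{Ric}_{\partial M}$ and $\mathrm{II}$. They showed that $N$ is an RCD space if the boundaries do not collapse, and in some other special cases. They left open whether, in general, $N$ carries any measure of full support making it RCD [HY, Remark 1.9].
3. Under the two-sided bounds $|\sec|\le1$ and $|\mathrm{II}|\le1$, Gromov [G] and Alexander–Bishop [AB1] showed that $M$ is an interval bundle if its inradius is below a dimension-free constant (about $0.075$ in [AB1]). Inradius below $0.108$ limits the branching of the cut locus to three [AB2]. For domains in $\mathbb R^3$, the corresponding sharp constants $2/\sqrt3-1$ and $\sqrt{3/2}-1$ are due to Lagunov and Lagunov–Fet; see [PZ].

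### New results

The first theorem answers the question of Huang and Yamaguchi.

**Theorem 1.** Let $M_i$ be compact $n$-manifolds, $n\ge3$, with
$$\mathrm{Ric}_{M_i}\ge H,\quad \mathrm{Ric}_{\partial M_i}\ge k,\quad \mathrm{II}\ge-\lambda,\quad \operatorname{diam}M_i\le D,\quad \operatorname{inrad}M_i\to0.$$
Suppose $M_i\to N$ in the Gromov–Hausdorff sense. Then $N$, with any subsequential limit of the normalized boundary measures, is an $\mathrm{RCD}(k,n-1)$ space of full support.

Thin products show that $k$ and $n-1$ are optimal.

The other theorems concern the problem of [YZ1, §7]. For $\kappa\le0\le\lambda$, let $\mathcal M(\kappa,\lambda)$ be the class of manifolds **of any dimension** with
$$\sec_M\ge\kappa,\qquad \mathrm{II}\ge-\lambda .$$
Nothing is assumed about the intrinsic curvature of $\partial M$.

**Theorem 2.** There are absolute constants $r_0,C>0$ with the following property. Let $M\in\mathcal M(-1,1)$ have inradius $r\le r_0$. Then for every $z\in M$ there are $y_1,y_2\in\partial M\cap\mathbb B(z,\sqrt r)$, possibly equal, such that
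$$\min_{j=1,2}d_\partial(x,y_j)\le(1+Cr^{1/10})\,d(x,z)+\sqrt r\qquad\text{for all }x\in\partial M .$$

**Theorem 3.** Let $M_i\in\mathcal M(\kappa,\lambda)$ with $\operatorname{inrad}M_i\to0$. Let $N$ be a pointed Gromov–Hausdorff limit or, more generally, a pointed ultralimit. Let $X$ be the corresponding ultralimit of $(\partial M_i,d_\partial)$.

(a) $N=X/f$ for an isometric involution $f$, possibly the identity.

(b) Outside the image of the fixed set of $f$, the space $N$ has curvature $\ge\kappa-3\lambda^2$ locally.

(c) Suppose $\dim M_i\le n$ and that, for each $i$, either $\partial M_i$ is disconnected or $\pi_1(\partial M_i)\to\pi_1(M_i)$ is not onto. Then the sequence is precompact, and $N$ is an Alexandrov space of curvature $\ge\kappa-3\lambda^2$ and dimension at most $n-1$.

Part (a) contains the limit theorems of [YZ1, YZ2], because a lower curvature bound on $\partial M_i$ passes to $X/f$. The fixed set must be excluded in (b): thin neighbourhoods in $\mathbb R^3$ of a nonconvex planar domain converge to a space that is not Alexandrov [YZ1, §3].

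The hypotheses are strictly weaker than those of [YZ2]. Consider the flat manifolds
$$\{0\le t\le\epsilon+a(x)+a(y)\}\subset T^2\times\mathbb R,$$
where $a\ge0$ is $C^1$-small, $\max a''=1$ and $\min a''=-1/\epsilon$. They lie in $\mathcal M(0,1)$, but their boundary curvature is unbounded below. Neither [YZ2] nor [HY] applies to them.

For the last theorem, define $c$ and $r_*=r_*(\kappa,\lambda)$ by
$$c''+\kappa c=0,\quad c(0)=1,\quad c'(0)=\lambda,\qquad c(r_*)=2/\sqrt3,\quad r_*>0,$$
with $r_*(0,0)=\infty$. For example, $r_*(0,1)=2/\sqrt3-1$, $r_*(-1,0)=\log\sqrt3$, and $r_*(-1,1)=\log(2/\sqrt3)\approx0.1438$.

**Theorem 4.**

(a) If $M\in\mathcal M(\kappa,\lambda)$ has disconnected boundary and $\operatorname{inrad}M<r_*$, then $M$ is diffeomorphic to $W\times[0,1]$, where $W$ is a boundary component.

(b) Suppose $|\sec|\le1$, $|\mathrm{II}|\le1$ and $\operatorname{inrad}M<\frac12\log\frac{2m}{m+1}$ for an integer $m\geq2$. Then every point has at most $m$ shortest paths to $\partial M$. If $m=2$, then $M$ is an interval bundle.

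(c) In every dimension, the constant in (a) and the constant for $m=2$ in (b) are optimal.

Thus $\log(2/\sqrt3)$ is the sharp constant in the Gromov–Alexander–Bishop theorem. For $m=3$ the bound in (b) is about $0.2027$.

I do not know whether the coefficient $3$ in Theorem 3 is optimal, or whether precompactness holds without the topological hypothesis of Theorem 3(c).

## 2. Proof of Theorem 1

We use the following form of [HY, Theorem 1.3]. Along a subsequence, $(\partial M_i,d_\partial)$ converges componentwise to a compact space $X$, and the inclusions converge to a map $\eta:X\to N$. There is an isometric involution $f$ of $X$ such that $\eta$ induces an isometry $X/f\to N$.

Let $\mu$ be a limit of the normalized volume measures of $\partial M_i$. We will prove
$$f_*\mu=\mu. \tag{2.1}$$

This suffices. If $X$ is connected, then $(X,\mu)$ is a Ricci limit space, hence $\mathrm{RCD}(k,n-1)$. This condition passes to quotients by compact Lie groups of measure-preserving isometries [GKMS]. If $X$ is disconnected, then it has two components and $f$ exchanges them, because $N$ is connected. In that case $(N,\eta_*\mu)$ is isomorphic to either component with its normalized limit measure.

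**The extension.** Fix a smooth nonincreasing $\phi:[0,1]\to[\frac12,1]$ that is constant near $1$, with $\phi(0)=1$ and $\phi'(0)<-\lambda$. Following [W, HY], attach to $M_i$ the collar $\partial M_i\times[0,1]$ with metric $dt^2+\phi^2g_{\partial M_i}$. Let $\widehat M_i$ be the double of the result.

The second fundamental forms at the seam have positive sum. By Perelman's gluing construction [P, BWW], the metric of $\widehat M_i$ is therefore a uniform limit of $C^2$ metrics with a lower Ricci bound independent of $i$.

Let $G,Z\subset\widehat M_i$ be compact, with $d(\cdot,Z)<1$ on $G$. Let $G_s$ be the set of points at fraction $s$ along shortest paths from points of $G$ to the set $Z$. Then
$$\operatorname{vol}G_s\ge\vartheta(s)\operatorname{vol}G,\qquad \vartheta(s)\to1\ \text{ as }s\to0, \tag{2.2}$$
with $\vartheta$ independent of $i$. For a $C^2$ metric and finite $Z$, this is Bishop's Jacobian comparison on each Voronoi cell of $Z$. The general case follows by approximating $Z$ and the metric. Indeed, limit points of the approximating sets $G_s$ lie in $G_s$, and volume is upper semicontinuous on compact sets.

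**Transport across $M_i$.** Let $E\subset X$ be compact with $d(E,fE)\ge10\tau$, where $0<\tau<1/10$. Fix $0<\delta<\tau/2$ and put $s=\delta/\tau$.

Using slowly shrinking neighbourhoods, choose compact $E_i,F_i\subset\partial M_i$ converging to $E$ and $fE$, such that the normalized volume of $E_i$ tends to $\mu(E)$. In the collar put
$$G=E_i\times[0,\delta],\qquad Z=F_i\times\{\tau\}.$$
Below, $o(1)$ refers to $i\to\infty$ and is uniform on $G$.

Let $\gamma$ be a shortest path from $(x,t)\in G$ to $Z$, of length $\ell$. Since $\eta E=\eta fE$, the point $x$ is within $o(1)$ of $F_i$ in $M_i$. Hence $\ell\le t+\tau+o(1)$. A path from $G$ to $Z$ inside the collar has length at least $5\tau-o(1)$, so $\gamma$ meets $M_i$.

The path has length at least $t$ before it first meets $M_i$, and at least $\tau$ after it last meets $M_i$. Its final piece therefore has length $\tau+o(1)$ and gains height $\tau$. So the projection of this piece to $\partial M_i$ has length $o(1)$.

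The point $\gamma(s\ell)$ lies on the final piece, because $(1-s)\ell\le\tau-s\delta+o(1)<\tau$. Its height is at most $s\ell-t\le\delta+o(1)$. Thus
$$G_s\subset\{d_\partial(\cdot,F_i)\le o(1)\}\times[0,\delta+o(1)].$$
Divide (2.2) by $\operatorname{vol}\partial M_i$ and let $i\to\infty$. This gives
$$\delta\,\mu(fE)\ge\vartheta(\delta/\tau)\,\delta\,\phi(\delta)^{n-1}\mu(E).$$
Letting $\delta\to0$ gives $\mu(fE)\ge\mu(E)$, and equality follows by symmetry.

By inner regularity, $f_*\mu=\mu$ near every point not fixed by $f$. On the fixed set the equality is trivial. This proves (2.1). ∎

## 3. Three standard tools

From now on $M\in\mathcal M(\kappa,\lambda)$. Put $F(t)=\int_0^tc$. For $t\geq0$,
$$c\ge1,\qquad c'=\lambda-\kappa F,\qquad c^2=1+2\lambda F-\kappa F^2 .$$
A *geodesic* in $M$ means a curve of zero acceleration. Hessian bounds for nonsmooth functions are meant in the sense of smooth upper support functions.

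**(T1)** Shortest paths in $M$ are $C^1$ [ABB]. In particular, they are tangent to $\partial M$ at any contact other than an endpoint.

**(T2)** Let $A\subset\partial M$ be closed and $d_A=d(\cdot,A)$. Suppose $d_A(p)>0$ is realized by a geodesic that ends in the relative interior of $A$ and meets $\partial M$ only at endpoints, transversally. The second variation formula, with test fields $c(t)$ times a parallel field, gives at $p$
$$\operatorname{Hess}d_A\le\frac{c'}{c}(d_A)\,(g-u^\flat\otimes u^\flat),\qquad \operatorname{Hess}F(d_A)\le(\lambda-\kappa F(d_A))\,g .$$
Here $u$ is the initial direction of the geodesic at $p$, and the support functions of $d_A$ have gradient $-u$. This applies to $\rho$ at every interior point.

**(T3) Smoothing** (Greene–Wu [GW], with Richberg's patching). Let $\varphi$ be locally Lipschitz on a manifold, possibly with boundary. Suppose $\operatorname{Hess}\varphi\le Q$ in the interior, where the tensor $Q$ is continuous up to the boundary. Let $\mathcal O$ be an open, fibrewise convex set of covectors containing the closure of the graph of $d\varphi$. Then for each $\delta>0$ there is a smooth $\psi$ with
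$$|\psi-\varphi|<\delta,\qquad \operatorname{Hess}\psi\le Q+\delta g,\qquad d\psi\in\mathcal O .$$

Here is why this holds up to the boundary. In a chart, $\partial^2\varphi\le Q+\Gamma\cdot\partial\varphi$ as measures. Since $\partial\varphi$ is bounded and $Q,\Gamma$ are continuous, convolution gives the assertion locally; at the boundary one uses a one-sided kernel. Add to each local approximation a $C^2$-small function that is positive near the edge of its chart, and take a regularized minimum. The differential of this minimum is a convex combination of the local differentials. Its Hessian is at most the same combination of the local Hessians.

## 4. The angle between two boundary sheets

Let $A,B\subset\partial M$ be disjoint, closed and nonempty. Put
$$w=d_A+d_B,\qquad \Sigma=\{d_A=d_B\}.$$
Call $p$ *clean* if $\partial M\cap\mathbb B(p,w(p))$ lies in the union of the relative interiors of $A$ and $B$. At a clean point, $\rho=\min(d_A,d_B)$.

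An *$A$-direction* at $p$ is the initial unit vector of a shortest path to $A$, or $-\nu$ if $p\in A$. Define $B$-directions likewise. For clean $p\in\Sigma$, let $\theta(p)>0$ be the least angle between an $A$-direction and a $B$-direction, and set
$$D(p)=2-c(\rho(p))^2\,(1-\cos\theta(p)).$$
This function is upper semicontinuous.

**Lemma 4.1.** Let $p_0\in\Sigma$ and $0<R\le\infty$. If all points of $\mathbb B(p_0,R)$ are clean, then $D(p_0)\le2w(p_0)/R$.

*Proof.* Suppose $\delta:=D(p_0)>2w(p_0)/R$. Note that $\delta\le2$. The set
$$Z=\{p\in\Sigma:\ w(p)+\tfrac\delta2d(p,p_0)\le w(p_0),\ D(p)\ge\delta\}$$
is nonempty and compact, and lies at distance less than $R$ from $p_0$. Let $p$ minimize $w$ on $Z$. We will find a point of $Z$ with smaller $w$.

For $y$ in a small neighbourhood $V$ of $p$, shortest paths from $y$ to $A$ avoid $B$, and conversely. This holds because $d_A(y)-d_B(y)$ is small, while $A$ and $B$ are a positive distance apart inside $\mathbb B(p,w(p))$. So (T2) applies on $V$ to $a=F(d_A)$ and $b=F(d_B)$. After shrinking $V$, there is $\zeta>0$ such that $\langle u,v\rangle\le1-\zeta$ for all $A$-directions $u$ and $B$-directions $v$ at points of $V$.

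For such a pair define
$$D(u,v)=c(d_A)c(d_B)\langle u,v\rangle+1-\lambda(a+b)+\kappa ab .$$
On $\Sigma$, the maximum of $D(u,v)$ over all pairs is $D$.

*This quantity does not decrease along a shortest path to $B$*, where $v$ is the velocity and $u$ is chosen arbitrarily at each time. Along such a path,
$$b'=-c(d_B)<0,\qquad b''=\lambda-\kappa b,\qquad a''\le\lambda-\kappa a.$$
Hence, as distributions,
$$\big(a'b'+1-\lambda(a+b)+\kappa ab\big)'=b'\,(a''-\lambda+\kappa a)\ge0 .$$
For every $u$, the number $-c(d_A)\langle u,v\rangle$ lies between the one-sided derivatives of $a$. This proves the claim. By symmetry it also holds along shortest paths to $A$.

Since $c\ge1$ and $\kappa\le0\le\lambda$, the inequality $D(u,v)\ge\delta$ implies
$$1+\langle u,v\rangle\ge\delta/2. \tag{4.1}$$

Start at $p$ with a pair realizing $D(p)$, and move towards $B$ for a short time $\tau$. Then $0\le d_A-d_B\le2\tau$. Next move along a shortest path to $A$. Now $d_A-d_B$ decreases at rate at least $\zeta$, so we reach a point $p'\in\Sigma$ within time $2\tau/\zeta$. For small $\tau$ both legs stay in $V$.

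Along both legs $D(u,v)\ge\delta$. By (4.1), $w$ decreases along them at rate at least $\delta/2$. So $p'\in Z$ and $w(p')<w(p)$, a contradiction. ∎

**Lemma 4.2.** Let $d_A(y)\le d_B(y)$, and let $\gamma$ be a unit speed shortest path from $B$ to $y$ consisting of clean points. Let $p$ be its first point on $\Sigma$. Suppose that
$$\theta(p)>\pi/2,\qquad c(\rho(p))^2\sin^2\theta(p)\le1-\beta^2$$
for some $\beta>0$. Then $\gamma$ is a geodesic meeting $\partial M$ only at endpoints. Moreover $\langle u,\gamma'\rangle\ge\beta$ for every $A$-direction $u$ at every point of $\gamma$ from $p$ to $y$.

*Proof.* The function $d_A-d_B$ is nonincreasing along $\gamma$. So $\gamma$ is interior after its start and up to $p$, and $\rho=d_A$ from $p$ on.

Until the next contact with $\partial M$, the function $a=F(\rho\circ\gamma)$ satisfies $a''\le\lambda-\kappa a$. Its right derivative at $p$ is at most $c\cos\theta(p)<0$. While $a'<0$, the function
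$$c^2-a'^2=1+2\lambda a-\kappa a^2-a'^2$$
is nonincreasing, and so is at most $1-\beta^2$. This gives
$$a'\le-\sqrt{c^2-1+\beta^2}\le-c\beta.$$
Since $a'$ has no upward jumps, this inequality persists.

The first variation inequality now gives $\langle u,\gamma'\rangle\ge\beta$. In particular, the next contact with $\partial M$, if there is one, is transversal. By (T1) it is the endpoint $y$. ∎

### Proof of Theorem 4(a)

Let $A$ be one boundary component, $B=\partial M\setminus A$, and $r=\operatorname{inrad}M$. Every point is clean, so Lemma 4.1 gives $D\le0$ on $\Sigma$. Since $c(r)^2<4/3$, on $\Sigma$ we have
$$\cos\theta\le1-\frac2{c^2}<0,\qquad c^2\sin^2\theta\le4-\frac4{c^2}\le4-\frac4{c(r)^2}=:1-\beta^2<1 ,$$
where $\beta>0$.

Apply Lemma 4.2, and then apply it again with $A$ and $B$ exchanged. At every point of $M$, all $A$-directions $u$ and $B$-directions $v$ satisfy $\langle u,v\rangle\le-\beta$. Also $d_A\le r+r/\beta$, since $\rho$ decreases at rate at least $\beta$ once a path as in the lemma has crossed $\Sigma$.

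We now build a gradient-like field in the manner of Grove and Shiohama. The set of $A$-directions is closed. Extend a $B$-direction at each point to a local unit field, and patch these fields by a partition of unity. We obtain a smooth field $V$ with $|V|\le1$ that points outward along $B$ and satisfies $\langle V,u\rangle<-\beta/2$ for all $A$-directions $u$. In particular, $V$ points inward along $A$.

The bounded function $d_A$ increases at rate at least $\beta/2$ along $V$. By completeness, every integral curve runs from $A$ to $B$ in finite time. The flow gives a diffeomorphism $A\times[0,1]\to M$. ∎

### Proof of Theorem 4(b)

Take $\kappa=-1$ and $\lambda=1$, so $c(t)=e^t$. The focal distance of $\partial M$ is at least $\pi/4$, which exceeds the inradius. Hence near any interior point $p$, the function $\rho$ is the minimum of finitely many smooth distance functions $\rho_j$, one for each shortest path from $p$ to $\partial M$. The vectors $u_j=-\nabla\rho_j$ are distinct. With $a_j=F(\rho_j)$, Hessian comparison gives
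$$S_j:=(\lambda-\kappa a_j)g-\operatorname{Hess}a_j\ge0,\qquad S_j(\nabla a_j,\cdot)=0 .$$

Now let $\Sigma$ be the closed set of points with at least two shortest paths to $\partial M$. Put $w=2\rho$, and define $D$ using the least angle $\theta$ between two such paths. We claim $D\le0$.

Suppose $\delta=D(p_0)>0$, and choose $Z$ and $p$ as in Lemma 4.1. Let $u_1,u_2$ realize $\theta(p)$, and follow the integral curve of $-\nabla a_1-\nabla a_2$ from $p$. This field is nonzero by (4.1).

- The equality $a_1=a_2$ persists, because $(a_1-a_2)'=(a_2-a_1)(2\lambda-\kappa(a_1+a_2))$.
- The other $\rho_j$ initially decrease more slowly, because $\langle u_j,u_1+u_2\rangle\le2\cos\theta<1+\cos\theta$. So the curve stays in $\Sigma$ for a short time.
- The derivative of $D(u_1,u_2)=\langle\nabla a_1,\nabla a_2\rangle+1-\lambda(a_1+a_2)+\kappa a_1a_2$ is
$$S_1(\nabla a_2,\nabla a_2)+S_2(\nabla a_1,\nabla a_1)\ge0.$$
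- By (4.1), $w$ decreases per unit length at rate $|u_1+u_2|\ge1+\langle u_1,u_2\rangle\ge\delta/2$.

This contradicts the choice of $p$, so $D\le0$.

If a point has $m+1$ shortest paths, then
$$0\le\Big|\sum_{j=1}^{m+1} u_j\Big|^2\le(m+1)\big(1+m(1-2/c^2)\big).$$
Thus $e^{2\rho}=c^2\ge2m/(m+1)$, contrary to the hypothesis.

For $m=2$, the set $\Sigma$ is locally $\{\rho_1=\rho_2\}$, a smooth hypersurface. Each normal geodesic from $\partial M$ minimizes until it meets $\Sigma$, and it meets $\Sigma$ transversally. So $M$ cut along $\Sigma$ is $\partial M\times[0,1]$, and $M$ is an interval bundle over $\Sigma$. ∎

### Proof of Theorem 4(c)

Let $(\kappa,\lambda)\ne(0,0)$ and $r>r_*$. In the plane of constant curvature $\kappa$, take a convex region $K$ bounded by a curve of constant geodesic curvature $\lambda$. Outside $K$, the function $a=F(d_K)$ satisfies $\operatorname{Hess}a=(\lambda-\kappa a)g$.

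From a point $o$ with $d_K(o)=r$, follow a geodesic at angle $\pi/3$ to the direction of $K$. Along it,
$$c^2-a'^2\equiv\tfrac34c(r)^2>1.$$
So $a$ stays bounded away from $0$, and $a''$ has a positive lower bound. Hence $a$ decreases to a positive minimum at some point $o'$.

The shortest paths from the segment $[o,o']$ to $K$ sweep out a quadrilateral on which $d_K\le r$. It has angle $\pi/3$ at $o$ and three right angles. Six reflected copies around $o$ form a right-angled hexagon. Double this hexagon along its three sides that do not come from $\partial K$.

The result is a smooth pair of pants with curvature $\kappa$, with $\mathrm{II}=-\lambda$, and with inradius at most $r$. Its product with a flat torus of any dimension has $\kappa\le\sec\le0$, $-\lambda\le\mathrm{II}\le0$, and three boundary components. It is therefore not an interval bundle. ∎

## 5. Proof of Theorem 2

Wong's collar extension [W] needs a lower curvature bound on $\partial M$, which we do not have. We first make the boundary convex by a local conformal change, at a scale depending on the point, and attach the collar afterwards. Conformal convexification has been used in other settings, for example in [LS].

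In this section $\epsilon$ is small, and all implied constants are absolute.

**Lemma 5.1.** Let $P$ be complete, with $\mathrm{II}\ge0$ and $\sec\ge-42\epsilon^2$.

(i) Among any three boundary points in a ball of radius $3$, two satisfy $d_\partial<60$.

(ii) Let $\gamma$ be a shortest path from $x\in\partial P$ to $z$, of length $\ell\in[\frac12,2]$, along which $\rho\le5\epsilon^4$. Then there is $y\in\partial P$ with $d(y,z)=O(\epsilon)$ and $d_\partial(x,y)\le\ell+O(\epsilon)$.

*Proof.* Attach the product collar $\partial P\times[0,\infty)$ to obtain $\widehat P$. By the Gauss equation and Kosovskii's gluing theorem [K], $\widehat P$ is an Alexandrov space of curvature $\ge-42\epsilon^2$. It contains $P$ isometrically, and its tangent cones are Euclidean. Write $x^t=(x,t)$. A path from $x^t$ to $y^t$ of length less than $2t$ stays in the collar. Hence
$$d_\partial(x,y)\ge2t\ \Longrightarrow\ d(x^t,y^t)\ge2t. \tag{5.1}$$

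(i) Suppose not. The three points $x_j^{30}$ have mutual distances at least $60$, and their distances from the centre lie in $[30,33]$. For small $\epsilon$, all three comparison angles at the centre exceed $2\pi/3$. This is impossible.

(ii) At distances at most $10$, half the squared distance from a point of $\widehat P$ is $(1+O(\epsilon^2))$-concave. So the endpoints of a hinge with sides $s,t\le5$ and unit directions $u,v$ have squared distance at most
$$s^2-2st\langle u,v\rangle+(1+O(\epsilon^2))t^2. \tag{5.2}$$

Let $p\in P$ have a nearest boundary point $x'$. The path from $p$ to $x'$, continued vertically in the collar, is a ray $\sigma$. Let $u$ be its initial direction.

*Claim.* We can choose $p\in\gamma$ and $x'$ so that $d_\partial(x,x')\le2\epsilon$ and $\langle u,\gamma'\rangle\ge-O(\epsilon)$ at $p$.

Since $\rho(\gamma(\epsilon^3))\le5\epsilon^4$, there is a time in $(0,\epsilon^3)$ at which $\rho\circ\gamma$ has a derivative at most $5\epsilon$. At the corresponding point $p$ we have $\langle u,\gamma'\rangle\ge-5\epsilon$ and $d(x,x')=O(\epsilon^3)$. If $d_\partial(x,x')<2\epsilon$, the claim holds.

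Otherwise let $u'$ be a direction at $x$ towards $(x')^\epsilon$. This point is at distance $\epsilon+O(\epsilon^3)$ from $x$. By (5.1) and (5.2), $\langle-\nu,u'\rangle\le-1+O(\epsilon^2)$, so $|u'-\nu|=O(\epsilon)$. Also $d((x')^\epsilon,\gamma(\epsilon^2))\ge\epsilon$, so (5.2) gives $\langle u',\gamma'(0)\rangle\le O(\epsilon)$. Hence $\langle-\nu,\gamma'(0)\rangle\ge-O(\epsilon)$, and the claim holds with both $p$ and $x'$ replaced by $x$.

Now put
$$h(t)=\tfrac12d(z,\sigma(t))^2,\qquad T=1+\rho(p),\qquad m=d(z,\sigma(T)),$$
so that $\sigma(T)=(x')^1$. The claim gives $h'(0+)\le O(\epsilon)$. Since $h''\le1+O(\epsilon^2)$,
$$m^2\le\ell^2+1+O(\epsilon),\qquad h'(T-)\le1+O(\epsilon).$$

A shortest path from $(x')^1$ to $z$ first meets $P$ at a point $y\in\partial P$, after length $m_1\le m$. Since the collar is a product, $m_1^2=1+d_\partial(x',y)^2$. Therefore $d_\partial(x',y)\le\ell+O(\epsilon)$.

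Along this first piece, height decreases at the constant rate $1/m_1$. The first variation inequality gives $h'(T-)\ge m/m_1$. Hence $d(y,z)=m-m_1=O(\epsilon)$. ∎

**Lemma 5.2.** Let $M\in\mathcal M(-1,1)$ and $0<R\le\frac12$, and suppose $\rho(q)\ge4R^2$. There are a connected open set $P\supset\mathbb B(q,R/2)$ and a smooth function $\chi>0$ on $P$, as uniformly close as we wish to $1-d_q^2/R^2$, such that $(P,\chi^{-2}g)$ is complete, has convex boundary, and has $\sec\ge-42/R^2$.

*Proof.* By (T2), $\operatorname{Hess}\rho\le g$ in the interior. Let $\gamma$ be a geodesic from $q$ of length $\ell\le2R$, interior except possibly for its endpoint. If $\rho$ is smooth at the endpoint, then
$$-\ell\langle\nabla\rho,\gamma'(\ell)\rangle\ge\rho(q)-\rho(\gamma(\ell))-\ell^2/2\ge2R^2-\rho(\gamma(\ell)). \tag{5.3}$$
So such a geodesic cannot reach $\partial M$ tangentially. By (T1), shortest paths from $q$ of length at most $2R$ are geodesics that meet $\partial M$ at most at their endpoint.

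On the open $2R$-ball, $\varphi=d_q^2$ therefore satisfies $\operatorname{Hess}\varphi\le3g$ and $|d\varphi|\le4R$. By (5.3), every limit $\xi$ of $d\varphi$ at a boundary point satisfies $\xi(\nu)\le-4R^2$. By (T3) there is a smooth approximation $\psi$ with
$$\operatorname{Hess}\psi\le4g,\qquad |d\psi|<5R,\qquad d\psi(\nu)<-3R^2 .$$

Put $\chi=1-\psi/R^2\le2$, and let $P$ be the component of $\{\chi>0\}$ containing $q$. The closure of $P$ is compact in the open ball, and $\chi$ is Lipschitz and vanishes on the frontier of $P$. So $\chi^{-2}g$ is complete.

Its sectional curvature on a plane $\Pi$ is
$$\chi^2\sec(\Pi)+\chi\operatorname{tr}_\Pi\operatorname{Hess}\chi-|d\chi|^2\ge-4-41/R^2\ge-42/R^2 .$$
A principal curvature $k\ge-1$ of the boundary becomes $\chi k+d\chi(\nu)\ge-2+3>0$. ∎

### Choice of scale

Put $\epsilon=(4r)^{1/10}$. For $x\in\partial M$ define
$$L(x)=\max\Big\{s>0:\ \max_{\mathbb B(x,s)}\rho\ge4s^2/\epsilon^2\Big\}.$$
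The inner maximum is continuous in $s$ and at most $r$. It equals $s$ for small $s$, locally uniformly in $x$. So $L$ is well defined, $L\le\epsilon\sqrt r/2$, and $L$ is bounded away from zero on compact sets.

Fix $x$, and write $L=L(x)$ and $R=L/\epsilon$. Some $q\in\mathbb B(x,L)$ has $\rho(q)\ge4R^2$. By the maximality of $L$,
$$\rho\le16L^2/\epsilon^2\le4\epsilon^4L\quad\text{on }\mathbb B(x,2L).$$

Apply Lemma 5.2 at $q$. The metric $L^{-2}\chi^{-2}g$ has $\sec\ge-42\epsilon^2$. On $\mathbb B(x,100L)$ it equals $L^{-2}g$ up to a factor $1+O(\epsilon^2)$. Lemma 5.1 therefore gives two statements in the original metric, with $C_1$ absolute.

**(I)** Among any three boundary points in $\mathbb B(x,2L(x))$, two satisfy $d_\partial\le61L(x)$.

**(II)** If $d(x,z')=L(x)$, there is $y\in\partial M$ with $d(y,z')\le C_1\epsilon L(x)$ and $d_\partial(x,y)\le(1+C_1\epsilon)L(x)$.

### Conclusion

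Fix $z\in M$, and let $Y=\{y\in\partial M:\ d(y,z)\le L(y)\}$. Then $Y\subset\mathbb B(z,\sqrt r)$.

Start from any $x_0=x\in\partial M$. If $x_j\notin Y$, apply (II) with $z'$ on a shortest path from $x_j$ to $z$. This gives $x_{j+1}\in\partial M$ with
$$d(x_{j+1},z)\le d(x_j,z)-(1-C_1\epsilon)L(x_j),\qquad d_\partial(x_j,x_{j+1})\le(1+C_1\epsilon)L(x_j).$$
The points $x_j$ stay in a compact ball, on which $L$ is bounded below. So the process reaches $Y$ in finitely many steps, and
$$d_\partial(x,Y)\le\frac{1+C_1\epsilon}{1-C_1\epsilon}\,d(x,z).$$

Given three points of $Y$, apply (I) at the one with the largest $L$. Two of them satisfy $d_\partial\le61L\le\sqrt r$. So a maximal subset of $Y$ with mutual $d_\partial$-distances greater than $\sqrt r$ has at most two points. These are the required $y_1,y_2$. ∎

## 6. Proof of Theorem 3

After a fixed rescaling, Theorem 2 applies to $M_i$ for large $i$. In particular, $\partial M_i$ has at most two components, and each is $o(1)$-dense in $M_i$. Limits are taken along the ultrafilter. Each component of $X$ is a complete geodesic space, and the inclusions induce a $1$-Lipschitz surjection $\eta:X\to N$.

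**(a)** By Theorem 2, each $z\in N$ has preimages $y_1,y_2$ such that
$$\min_jd_X(x,y_j)=d_N(\eta x,z)\qquad\text{for all }x\in X. \tag{6.1}$$
Hence $\eta^{-1}(z)=\{y_1,y_2\}$. Let $f$ exchange the points of each fibre. We show that $f$ is an isometry.

If $fx=x$, then (6.1) gives $d_X(fy,fx)=d_N(\eta y,\eta x)=d_X(y,x)$ for all $y$.

If $fx\ne x$, take $y$ with $t=d_X(x,y)<\frac13d_X(x,fx)$. By (6.1), one of $y,fy$ is within $t$ of $fx$. It cannot be $y$, so $d_X(fx,fy)\le t$.

Thus $f$ has pointwise Lipschitz constant at most $1$ everywhere. It is therefore $1$-Lipschitz on each component and, being an involution, an isometry. Now (6.1) says that $N=X/f$.

**(b)** Let $x'=fx\ne x$, and choose $s>0$ with $d_X(x,x')>10s$. Since $\eta$ is a local isometry at $x$, it suffices to bound the curvature of $X$ near $x$. We do this by a conformal change of the boundary metrics that tends uniformly to the identity.

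Choose $x_i\to x$ and $x_i'\to x'$, so that $d(x_i,x_i')\to0$. Let $A$ and $B$ be the closed $d_\partial$-balls of radius $4s$ about $x_i$ and $x_i'$. They are disjoint.

The two points that Theorem 2 assigns to $z=x_i$ must be $d_\partial$-close to $x_i$ and $x_i'$. So $\partial M_i\cap\mathbb B(x_i,3s)$ lies in the interiors of $A$ and $B$. Theorem 2, applied with $z\in\mathbb B(x_i,2s)$ and with $x_i$ or $x_i'$ as the boundary point, gives $w=o(1)$ uniformly on $\mathbb B(x_i,2s)$. All points of this ball are therefore clean.

By Lemma 4.1, $D\le o(1)$ on $\Sigma\cap\mathbb B(x_i,s)$, so $\theta\to\pi$ uniformly there. Let $U_i$ be the open $d_\partial$-ball of radius $s/2$ about $x_i$. By Lemma 4.2, every shortest path from $B$ to a point of $U_i$ is a geodesic, interior except for its endpoints. It arrives with $\langle\gamma',\nu\rangle\le-\beta_i$, where $\beta_i\to1$.

Put $h=d_B|_{U_i}$ and $S=\mathrm{II}+\lambda g\ge0$. For a smooth function $\tilde h$ on $M_i$,
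$$\operatorname{Hess}^{\partial}\tilde h=\operatorname{Hess}\tilde h+d\tilde h(\nu)\,\mathrm{II}.$$
Apply this to the support functions from (T2). We obtain, uniformly on $U_i$,
$$\operatorname{Hess}^\partial h\le(2\lambda+o(1))g-\beta_iS,\qquad h=o(1),\qquad |dh|=o(1).$$
By (T3), a smooth function $\psi$ satisfies the same three estimates. Put $u=\lambda\psi/\beta_i$.

For a plane $\Pi$ tangent to $U_i$, the Gauss equation gives
$$\sec_\partial(\Pi)\ge\kappa+\det\big((S-\lambda g)|_\Pi\big)\ge\kappa+\lambda^2-\lambda\operatorname{tr}_\Pi S .$$
The last term has no uniform bound, but the conformal change cancels it. The curvature of $e^{2u}g_\partial$ satisfies
$$
\begin{aligned}
e^{2u}\,\widetilde{\sec}(\Pi)&\ge\sec_\partial(\Pi)-\operatorname{tr}_\Pi\operatorname{Hess}^\partial u-|du|^2\\
&\ge(\kappa+\lambda^2-\lambda\operatorname{tr}_\Pi S)-(4\lambda^2-\lambda\operatorname{tr}_\Pi S)-o(1)\\
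&=\kappa-3\lambda^2-o(1).
\end{aligned}
$$
Since $u\to0$ uniformly, these metrics have the same limit as the original ones. Toponogov comparison holds for them on the ball of radius $s/100$ about $x_i$, and it passes to the limit. This proves (b).

**(c)** Suppose first that $\partial M_i$ is disconnected, and let $A,B$ be its two components. Every point is clean and $w=o(1)$ uniformly, so the construction in (b) works on all of $A$. It gives complete metrics on $A$ that are $(1+o(1))$-bi-Lipschitz to $d_\partial$ and have $\sec\ge\kappa-3\lambda^2-o(1)$.

By Gromov's compactness theorem, these metrics subconverge to an Alexandrov space of curvature $\ge\kappa-3\lambda^2$ and dimension at most $n-1$. In Theorem 2, exactly one of $y_1,y_2$ lies in $A$. Hence the inclusion $A\to M_i$ is a pointed $o(1)$-approximation, and $M_i$ has the same limit.

Finally, suppose $\partial M_i$ is connected and $\pi_1(\partial M_i)\to\pi_1(M_i)$ is not onto. Coverings preserve the curvature bounds and the inradius. So the universal cover has exactly two boundary components, and the image subgroup has index two. The corresponding double covers have disconnected boundary and subconverge as above.

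Along a further subsequence, their deck involutions converge to an isometric involution of the limit. Then $M_i$ converges to the quotient, which satisfies the same curvature and dimension bounds. ∎
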